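# The quasilinear Calderón problem without analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirichlet-to-Neumann map of div(γ(x,∇u)∇u) = 0 determines γ(x,ξ) at almost every point and every nonzero field ξ, in all dimensions n ≥ 2, provided the law becomes linear at some power rate as |ξ| → ∞. The nonlinear part need only be measurable in x and Lipschitz in ξ. If the limiting linear conductivity is known, data on any open piece of the boundary suffice. The proof takes the large-data limit everywhere except in a prescribed ball. A second theorem, which relies on two recent preprints, covers smooth isotropic laws of any power growth.

## 1. Introduction

Let Ω ⊂ ℝⁿ, n ≥ 2, be a bounded connected smooth domain, and let Γ ⊂ ∂Ω be open and nonempty. Let $H^1_\Gamma$ be the closure in $H^1(\Omega)$ of the smooth functions whose support meets ∂Ω only in Γ. For $f\in H^1_\Gamma$, let $u_f\in f+H^1_0(\Omega)$ solve
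$$\operatorname{div}A(x,\nabla u)=0.$$
The local Dirichlet-to-Neumann (DN) map is
$$\langle\Lambda_A^\Gamma f,\varphi\rangle=\int_\Omega A(x,\nabla u_f)\cdot\nabla\varphi,\qquad \varphi\in H^1_\Gamma .$$
We call A *scalar* if A(x,ξ) = γ(x,ξ)ξ with γ real-valued. The quasilinear Calderón problem asks whether the DN map determines such a law.

### Previous results

Sun [2] and Sun–Uhlmann [3] treated conductivities depending on (x,u). For dependence on the gradient, the best results are of three kinds.

- **Analytic dependence.** After earlier work [4, 5], Cârstea, Feizmohammadi, Kian, Krupchyk and Uhlmann [6] recovered γ(x,u,∇u) for n ≥ 3 when it is smooth in x and analytic in the gradient. See [7] for n = 2, [8, 9] for partial data and [10] for manifolds. These proofs linearize at constant solutions, so they see only the Taylor series at ξ = 0.
- **Restricted dependence on x.** Muñoz and Uhlmann [11] treated holomorphic γ(u,∇u) and raised the question of non-analytic and x-dependent laws. Shankar [12] removed analyticity when the unknown part is independent of x or, for convex domains with n ≥ 3, independent of one coordinate. He left general dependence on x open.
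- **A known nonlinearity.** A smooth weight in the p-Laplace equation is determined for n = 2 [13] and n ≥ 3 [14].

We know of no uniqueness theorem for a law with unknown dependence on all of x and unknown non-analytic dependence on the gradient, even for smooth σ(x,|∇u|).

### New results

Call A *admissible* if A(x,ξ) = β(x)ξ + M(x,ξ), where $\beta\in C^2(\overline\Omega)$ is positive, M is measurable in x and Lipschitz in ξ, M(x,0) = 0, and
$$(A(x,\xi)-A(x,\zeta))\cdot(\xi-\zeta)\ge c|\xi-\zeta|^2,\qquad |D_\xi M(x,\xi)|\le C(1+|\xi|)^{-\varepsilon}\tag{1}$$
for some c, C > 0 and ε ∈ (0,1). No smallness or variational structure is assumed.

For A = σ(x,|ξ|)ξ, condition (1) says that $\partial_E(E\sigma(x,E))$ is bounded between positive constants and tends to β(x) at a power rate. The usual saturating magnetization laws are examples, with β the permeability of vacuum.

**Theorem 1.** *Let $A_j=\beta_j\xi+M_j$, j = 1,2, be admissible, and suppose $\Lambda^\Gamma_{A_1}=\Lambda^\Gamma_{A_2}$.*

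*(a) The linear conductivities β₁ and β₂ have the same DN map on Γ.*

*(b) If β₁ = β₂, then for a.e. x there is ξ₀(x) such that $A_1(x,\xi)=A_2(x,\xi+\xi_0)-A_2(x,\xi_0)$ for all ξ.*

*(c) If in addition both laws are scalar, or both are odd in ξ, then $A_1(x,\cdot)=A_2(x,\cdot)$ for a.e. x.*

Part (a) gives β₁ = β₂ when Γ = ∂Ω [15, 16]. It does so for every Γ when n = 2 and the βⱼ are smooth [17]. In particular:

**Corollary.** *In every dimension n ≥ 2, the full DN map determines an admissible scalar law.*

The low-field conductivity here may be any measurable function with positive upper and lower bounds. For linear conductivities of that regularity, nonuniqueness in dimension three has been announced [19].

Theorem 1 uses only classical tools. The next theorem is conditional on two results from the preprints [18] and [14], stated as (I) and (II) in Section 7.

**Theorem 2.** *Assume (I) and (II). Let n ≥ 3 and 1 < p < ∞. Let $A_j=\sigma_j(x,|\xi|)\xi$ be smooth on $\overline\Omega\times\mathbb R^n$, with*
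$$c(1+|\xi|)^{p-2}I\le D_\xi A_j\le C(1+|\xi|)^{p-2}I,\qquad |D_xA_j|\le C(1+|\xi|)^{p-1}.$$
*Suppose $E^{2-p}\sigma_1(x,E)\to\beta(x)$ as E → ∞, where $0<\beta\in C^\infty(\overline\Omega)$. If the full DN maps agree on smooth data, then σ₁ = σ₂.*

We do not treat dependence on u itself, or laws with no asymptotic form.

### The idea

Corbo Esposito, Faella, Piscitelli, Prakash and Tamburrino [1] showed that large boundary data replace a nonlinear law by its asymptotic weighted p-Laplace law, which is linear when p = 2. This gives Theorem 1(a), but the limit loses all information about M.

We take the same limit only *outside a chosen ball K*. Sections 3 and 4 construct data that drive the field to infinity off K in both media, while in the first medium it tends to zero on K. The exterior of K then responds linearly, and unique continuation carries the measurements to K (Section 5). The field of the second medium on K is not controlled, so we learn only that each law is a mixture of translates of the other. Section 6 shows that this forces the laws to be translates.

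## 2. Preliminaries

Put θ = 1 − ε. Integrating (1) along segments gives
$$\begin{aligned}|M(x,\xi+\eta)-M(x,\xi)|&\le C\min(|\eta|,|\eta|^\theta)&&\text{for all }\xi,\eta,\\ |M(x,\xi+\eta)-M(x,\xi)|&\le C|\eta|(1+|\xi|)^{-\varepsilon}&&\text{if }|\xi|\ge2|\eta|.\end{aligned}\tag{2}$$
We may assume c ≤ inf β. Then βξ + λ(x)M satisfies (1) for every measurable λ with 0 ≤ λ ≤ 1. Strong monotonicity gives unique solvability of Dirichlet problems, and the estimate
$$\|\nabla(u-z)\|_{L^2}\le c^{-1}\|\operatorname{div}A(x,\nabla u)-\operatorname{div}A(x,\nabla z)\|_{H^{-1}}\quad\text{if }u-z\in H^1_0 .\tag{3}$$

**Proof of Theorem 1(a).** Let v solve div(β∇v) = 0 with data f. By (2), and (3) with z = λv, we have $\|\nabla(u_{\lambda f}-\lambda v)\|_{L^2}=O(\lambda^\theta)$. Hence $\lambda^{-1}A(x,\nabla u_{\lambda f})\to\beta\nabla v$ in $L^2$ as λ → ∞. ∎

Until Section 7 we assume β₁ = β₂ = β and write L = div β∇.

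### Reduction to sources

Let O be the union of Ω and a small ball, centred on Γ, that meets ∂Ω only in Γ. Extend β to a positive $C^2$ function on ℝⁿ, and extend Mⱼ by zero. Fix an open ball ω with closure in $O\setminus\overline\Omega$.

A *source* is a function $g\in C_c^\infty(\omega)$. Define $u_j[g]$ and $v[g]$ in $H^1_0(O)$ by
$$\operatorname{div}A_j(x,\nabla u_j[g])=g,\qquad Lv[g]=g.$$
Then
$$u_1[g]=u_2[g]\quad\text{on }\omega.\tag{4}$$
To see this, replace u₁[g] inside Ω by the A₂-solution with the same boundary values. Restrictions of $H^1_0(O)$ functions lie in $H^1_\Gamma$. Equality of the DN maps therefore shows that the new function solves the problem defining u₂[g].

From now on, U denotes a connected open set with ω ⊂ U ⊂ O, and D = O∖U. We write $u^D[g]$ for the solution with source g for the truncated law $\beta\xi+1_DM_1$.

**Lemma 3 (the large-data limit on a subset).** *Suppose $G_k=\nabla u_j[g_k]$ satisfies |Gₖ| → ∞ in measure on U∖ω. Fix a source g and put $Y_k=\nabla u_j[g_k+g]-G_k$.*

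*(i) $\limsup_k\|Y_k-\nabla v[g]\|_{L^2(O)}\le C\|\nabla v[g]\|_{L^2(D)}^\theta$, with C independent of g.*

*(ii) If j = 1 and Gₖ → 0 in $L^2(D)$, then $Y_k\to\nabla u^D[g]$ in $L^2(O)$.*

*Proof.* For fixed $F\in L^2(O)$, (2) and dominated convergence give $M_j(x,G_k+F)-M_j(x,G_k)\to0$ in $L^2(U)$.

For (i), apply (3) with $u=u_j[g_k+g]$ and $z=u_j[g_k]+v[g]$. The residual is the divergence of the increment above, with F = ∇v[g]. On D this increment is at most $C|F|^\theta$, and Hölder's inequality gives the claim.

For (ii), take $z=u_1[g_k]+u^D[g]$ and $F=\nabla u^D[g]$. The residual is the divergence of $M_1(x,G_k+F)-M_1(x,G_k)-1_DM_1(x,F)$. On D this is at most C|Gₖ|. ∎

The next lemma is the classical duality argument of Lax and Malgrange.

**Lemma 4 (Runge approximation).** *The closure of {∇v[g] : g a source} in $L^2(D)$ contains ∇v in each of the following cases:*

*(i) $v\in H^1_0(O)$ and Lv has compact support in U;*

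*(ii) D is a closed ball, $v\in H^1(\operatorname{int}D)$ and Lv = 0.*

*Proof.* Let $F\in L^2(D)$ be orthogonal to every ∇v[g]. Define $\varphi\in H^1_0(O)$ by $\int\beta\nabla\varphi\cdot\nabla\psi=\int_DF\cdot\nabla\psi$ for all $\psi\in H^1_0(O)$. Taking ψ = v[g] shows that φ = 0 on ω. Since Lφ = 0 in U, unique continuation gives φ = 0 on U.

In case (i), $\int_DF\cdot\nabla v=-\langle Lv,\varphi\rangle=0$. In case (ii), $\varphi\in H^1_0(\operatorname{int}D)$. After extending v to $H^1_0(O)$, we get $\int_DF\cdot\nabla v=\int_D\beta\nabla\varphi\cdot\nabla v=0$. ∎

## 3. Making the field large in one ball

Let $B=B(x_*,\rho)$ have closure in O. Put
$$t(x)=\log(\rho/|x-x_*|),\qquad B_\ell=B(x_*,\rho e^{-\ell}).$$

**Proposition 5.** *Suppose $B_\ell\subset U$ for some ℓ > 0. Let N be $1_DM_1$ or 0. There are a sequence τ → ∞ and sources $g^\tau$ such that the solutions $u_\tau\in H^1_0(O)$ of $Lu+\operatorname{div}N(x,\nabla u)=g^\tau$ satisfy:*

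*(a) $\nabla u_\tau\to0$ in $L^2(D\setminus B)$;*

*(b) $\|\nabla u_\tau\|_{L^2(D)}\le Ce^{\tau\ell}$;*

*(c) $e^{-\kappa\tau t}|\nabla u_\tau|\to\infty$ in measure on D∩B, for every κ ∈ [0,1).*

*Proof.* Let R = {0 < t < ℓ} and R′ = {−δ < t < ℓ+δ}, with δ so small that $\overline{R'}\subset O$. Constants below are independent of τ.

Identify R′ with the cylinder $(-\delta,\ell+\delta)\times S^{n-1}$. The product metric is comparable to the Euclidean one, and we use it in Steps 1 and 2. After F is rescaled by $|x-x_*|^{n-1}$, the equation Lz = −div F becomes div(w²∇z) = −div F, where $w^2=\beta|x-x_*|^{n-2}$. Equivalently,
$$(\Delta-q)(wz)=-\operatorname{div}(F/w)+F\cdot\nabla(1/w),\qquad q=\Delta w/w\in L^\infty .\tag{5}$$
Write $\|f\|_s=\|e^{-st}f\|_{L^2(R')}$ and $\|f\|_{1,s}=\|f\|_s+\|\nabla f\|_s$.

**Step 1: a growing linear solution.** This is the Sylvester–Uhlmann construction [15], done by separation of variables as in [20].

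On the eigenspace of $-\Delta_{S^{n-1}}$ with eigenvalue ν², let $E_s$ be convolution in t with
$$e(t)=-\frac{e^{-\nu|t|}}{2\nu}\quad(\nu>s),\qquad e(t)=1_{t>0}\frac{\sinh\nu t}{\nu}\quad(0\le\nu\le s).$$
Functions are extended by zero in t, and the last quotient means t when ν = 0. In both cases e″ − ν²e is the Dirac mass, so $\Delta E_sf=f$. Also
$$e^{-st}\big(s|e(t)|+|e'(t)|+\nu|e(t)|\big)\le3.$$
The t-interval is bounded, so $s\|E_sf\|_s+\|\nabla E_sf\|_s\le C\|f\|_s$. For large s, the operator $H_s=E_s(1-qE_s)^{-1}$ is therefore a right inverse of Δ − q, with
$$\|H_sf\|_{1,s}\le C\|f\|_s.\tag{6}$$

Let τ² run through the positive eigenvalues of the sphere. Choose eigenfunctions $\psi_\tau$ with
$$\|\psi_\tau\|_{L^2}\le C,\qquad |\{|\psi_\tau|<\tau^{-1/2}\}|\le C\tau^{-1/2}.$$
These exist because, by rotation invariance, a suitably normalized Gaussian element of the eigenspace is standard normal at every point. Markov's inequality then gives both bounds with positive probability.

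Set $h_0=\tau^{-1}e^{\tau t}\psi_\tau$ and $h=w^{-1}(h_0+H_\tau(qh_0))$. Then Lh = 0, and (6) gives $\|H_\tau(qh_0)\|_{1,\tau}\le C/\tau$. In particular $e^{-\tau t}\partial_th=\psi_\tau/w+O_{L^2}(1/\tau)$. Hence
$$\|\nabla h\|_\tau\le C,\qquad \|h\|_{H^1(R'\setminus\overline B)}\le C\tau^{-1/2},\qquad |\nabla h|\ge C^{-1}\tau^{-1/2}e^{\tau t},\tag{7}$$
where the last bound holds outside a set of measure o(1).

**Step 2: a right inverse with no loss in τ.** Fix θ < a < b < 1 and put s = (a+b)τ/2. For a vector field $F\in L^2(R)$, extended by zero, split
$$-E_s\operatorname{div}(F/w)=\phi^++\phi^-$$
into the modes ν > s and ν ≤ s respectively.

The ν-component of −div(F/w) has the form $\partial_tf_\nu+\nu\tilde f_\nu$, where $\sum_\nu(\|f_\nu(t)\|^2+\|\tilde f_\nu(t)\|^2)\le C\|F(t)\|^2$ in $L^2(S^{n-1})$. The corresponding component of the solution satisfies
$$\phi_\nu=e'*f_\nu+\nu e*\tilde f_\nu,\qquad \partial_t\phi_\nu=f_\nu+\nu^2e*f_\nu+\nu e'*\tilde f_\nu .$$
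The function |e′| + ν|e| equals $e^{-\nu|t|}$ for ν > s, and $1_{t>0}e^{\nu t}$ for ν ≤ s. In these two ranges we have, respectively,
$$(1+\nu)\int_{\mathbb R}e^{-\nu|t|-a\tau t}dt\le\frac{2(1+\nu)}{\nu-a\tau}\le C,\qquad (1+\nu)\int_0^\infty e^{(\nu-b\tau)t}dt=\frac{1+\nu}{b\tau-\nu}\le C .$$
Young's inequality gives $\|\phi^+\|_{1,a\tau}\le C\|F\|_{a\tau}$ and $\|\phi^-\|_{1,b\tau}\le C\|F\|_{b\tau}$. Moreover $\|F\|_{b\tau}\le\|F\|_{a\tau}$, because F is supported in t ≥ 0. Define
$$TF=w^{-1}\Big(\phi^++H_{a\tau}\big(q\phi^++F\cdot\nabla(1/w)\big)+\phi^-+H_{b\tau}(q\phi^-)\Big).$$
By (5), LTF = −div F in R′. Both weights $e^{-a\tau t}$ and $e^{-b\tau t}$ are at least 1 for t < 0, and at least $e^{-b\tau t}$ for t > 0. So (6) yields
$$\|TF\|_{H^1(R'\setminus\overline B)}+\|e^{-b\tau t}\nabla TF\|_{L^2(R)}\le C\|F\|_{a\tau}.\tag{8}$$

**Step 3: the nonlinear equation on the annulus.** Return to Euclidean notation and put $N_0=1_RN$. Suppose that, for some λ ∈ [0,1],
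$$z=h+TF,\qquad F=\lambda N_0(x,\nabla z).\tag{9}$$
By (2), Hölder's inequality, (7) and (8),
$$\|F\|_{a\tau}\le C\|e^{-(a-\theta)\tau t}\|_{L^{2/(1-\theta)}(R)}\,\|e^{-\tau t}\nabla z\|_{L^2(R)}^\theta\le C\tau^{-(1-\theta)/2}(1+\|F\|_{a\tau})^\theta .$$
Thus, for large τ and uniformly in λ,
$$\|F\|_{a\tau}\le C\tau^{-(1-\theta)/2}.\tag{10}$$

We now solve (9) with λ = 1. Let $T_0F\in H^1_0(R')$ solve LT₀F = −div F. Since L(T − T₀)F = 0 in R′, interior regularity shows that $F\mapsto\nabla(T-T_0)F|_R$ is compact on $L^2(R)$.

Given $V\in L^2(R)$ and λ ∈ [0,1], solve the strongly monotone problem
$$y\in H^1_0(R'),\qquad Ly=-\operatorname{div}F,\qquad F=\lambda N_0(x,\nabla h+V+\nabla y).$$
The field F depends continuously on (V,λ) and is bounded on bounded sets. Hence $\mathcal T(V,\lambda)=\nabla(T-T_0)F|_R$ is a compact map, and $\mathcal T(V,0)=0$.

A fixed point of $\mathcal T(\cdot,\lambda)$ solves (9), because y = T₀F. So (10) bounds all fixed points. The Leray–Schauder theorem [21, Theorem 11.6] gives a fixed point for λ = 1.

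The resulting z solves Lz + div N₀(x,∇z) = 0 in R′. By (7), (8) and (10), z → 0 in $H^1(R'\setminus\overline B)$ and $\|\nabla z\|_{L^2(R)}\le Ce^{\tau\ell}$. For b ≤ κ < 1 we have $e^{-\kappa\tau t}\nabla TF\to0$ in $L^2(R)$. By (7), it follows that $e^{-\kappa\tau t}|\nabla z|\to\infty$ in measure on R. The same then holds for smaller κ.

**Step 4: moving the source to ω.** Take $\chi\in C_c^\infty(R')$ equal to 1 near $\overline R$, and put Z = χz. Then
$$LZ+\operatorname{div}N_0(x,\nabla Z)=p_{\rm in}+p_{\rm out},$$
where $p_{\rm in}$ has compact support in $B_\ell\subset U$, and $p_{\rm out}$ is supported in {t < 0} and tends to 0 in $L^2$.

Let $v\in H^1_0(O)$ solve $Lv=p_{\rm in}$. By Lemma 4(i), choose $g^\tau$ with $\|\nabla(v[g^\tau]-v)\|_{L^2(D)}\le1/\tau$. The function $Z'=Z-v+v[g^\tau]$ satisfies
$$LZ'+\operatorname{div}N(x,\nabla Z')-g^\tau=p_{\rm out}+\operatorname{div}\big(N(x,\nabla Z')-N_0(x,\nabla Z)\big).$$
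The last bracket is at most $C1_D|\nabla(v[g^\tau]-v)|+C1_{D\setminus B}|\nabla Z|$, which tends to 0 in $L^2$. By (3), $\nabla u_\tau-\nabla Z\to0$ in $L^2(D)$. Now (a)–(c) follow from Step 3. ∎

## 4. Making the field large outside a ball

**Proposition 6.** *Let K ⊂ Ω be a closed ball and W = O∖K. There are sources gₖ such that ∇u₁[gₖ] → 0 in $L^2(K)$, and |∇uⱼ[gₖ]| → ∞ in measure on W∖ω for both j = 1 and j = 2.*

*Proof.* Put
$$I_j(g,U)=\int_{U\setminus\omega}\frac{dx}{1+|\nabla u_j[g]|}.$$
Divergence in measure on U∖ω is equivalent to Iⱼ → 0. By (3), it is preserved when a fixed source is added to every gₖ.

The open set W is connected. So it is an increasing union of sets, starting from ω, in which each set is obtained from the previous one U by adding a ball B centred in U with $\overline B\subset W$. To obtain such a union, cover W by countably many finite chains of balls starting in ω.

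**Step 1: the first medium.** Call U *good* if
$$\inf_g\big(\|\nabla u_1[g]\|_{L^2(O\setminus U)}+I_1(g,U)\big)=0.$$
The set ω is good, with g = 0. An increasing union of good sets is good, because the integrand of I₁ is at most 1.

Let U be good, with minimizing sequence gₖ, and let B be as above. Apply Proposition 5 with $N=1_DM_1$ and ℓ large. By Lemma 3(ii), for fixed τ, the quantity defining goodness of U∪B at $g_k+g^\tau$ converges as k → ∞ to
$$\|\nabla u_\tau\|_{L^2(D\setminus B)}+\int_{D\cap B}\frac{dx}{1+|\nabla u_\tau|}.$$
This tends to 0 as τ → ∞. So U∪B is good, and therefore W is good.

**Step 2: the second medium.** Call U ⊂ W *doubly good* if
$$\inf_g\big(\|\nabla u_1[g]\|_{L^2(K)}+I_1(g,W)+I_2(g,U)\big)=0.$$
By Step 1, ω is doubly good. Increasing unions again preserve the property. We claim:

> If U is doubly good, $\overline B\subset W$ and $B_\ell\subset U$, then $U\cup B_{\theta\ell}$ is doubly good.

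Iterating the claim shows that U∪B is doubly good. It follows that W is doubly good, which is the proposition.

To prove the claim, let gₖ be a minimizing sequence for U. Apply Proposition 5 with N = 0, and write $v_\tau=v[g^\tau]$. Since K ⊂ D∖B, we have $\nabla v_\tau\to0$ in $L^2(K)$.

Fix an integer m and consider the sources $g_k+ig^\tau$, 1 ≤ i ≤ m. Apply Lemma 3(i) to the first medium with the set W, and to the second with the set U. If k = k(τ) grows fast enough, then for each i,
$$\|\nabla u_1[g_k+ig^\tau]\|_{L^2(K)}+I_1(g_k+ig^\tau,W)+I_2(g_k+ig^\tau,U)\to0$$
and
$$\|\nabla u_2[g_k+ig^\tau]-\nabla u_2[g_k]-i\nabla v_\tau\|_{L^2(O)}\le C_me^{\theta\tau\ell}.$$

Let $D'=D\cap B_{\theta\ell}$. There t > θℓ, so Proposition 5(c) with κ close to 1 gives $e^{-\theta\tau\ell}|\nabla v_\tau|\to\infty$ in measure on D′. Hence, outside a subset of D′ of measure o(1), the m vectors $\nabla u_2[g_k+ig^\tau](x)$ are at mutual distance at least 2m. At most one of them has length less than m, so
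$$\sum_{i=1}^m\frac1{1+|\nabla u_2[g_k+ig^\tau](x)|}\le2.$$
For some i, the integral of the i-th term over D′ is therefore at most 2|O|/m + o(1). Since m is arbitrary, the claim follows. ∎

## 5. Comparing the laws at a point

**Lemma 7.** *Let K and gₖ be as in Proposition 6, and fix sources g and g′. Put*
$$z_j=u_j[g_k+g]-u_j[g_k+g'],\qquad Y_j=\nabla z_j,$$
$$J_j=A_j(x,\nabla u_j[g_k+g])-A_j(x,\nabla u_j[g_k+g']).$$
*Then, as k → ∞,*
$$\int_K(Y_1-Y_2)\to0,\qquad\int_K(J_1-J_2)\to0,\qquad\int_K(Y_1\cdot J_1-Y_2\cdot J_2)\to0 .$$

*Proof.* By (3), zⱼ is bounded in $H^1_0(O)$. By (2), Pⱼ = Jⱼ − βYⱼ is bounded in $L^{2/\theta}(O)$ and tends to 0 in measure on W. Hence Pⱼ → 0 in $L^2(W)$.

The function d = z₁ − z₂ solves Ld = div(P₂ − P₁) and vanishes on ω by (4). By unique continuation, every weak limit of d vanishes on W. The Rellich theorem and the Caccioppoli inequality give d → 0 in $L^2(W)$ and in $H^1_{\rm loc}(W)$.

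We also have Δ(βd) = div(d∇β + P₂ − P₁). By the Sobolev and Calderón–Zygmund inequalities, ∇d is bounded in $L^q_{\rm loc}(O)$ for some q > 2. This excludes concentration at ∂K.

Take $\chi\in C_c^\infty(\Omega)$ equal to 1 near K. We have shown that d, ∇d and J₁ − J₂ tend to 0 in $L^2(\operatorname{supp}\chi\setminus K)$. Since div Jⱼ = 0 in Ω,
$$\int\nabla(\chi d)=0,\qquad\int(J_1-J_2)\cdot\nabla(\chi x_i)=0,\qquad\int\big(J_1\cdot\nabla(\chi z_1)-J_2\cdot\nabla(\chi z_2)\big)=0 .$$
In each identity the contribution from outside K tends to 0. The contributions from K are the three quantities in the statement. ∎

These are the averages of field, flux and power familiar from homogenization. They motivate the following definition, in which $\mathbb E$ denotes expectation.

**Definition.** Let α₁ and α₂ be admissible laws independent of x. Write α₁ ≺ α₂ if the following holds for every finite set Ξ ⊂ ℝⁿ. There is a sequence of probability spaces, carrying random vectors $G^\xi$ for ξ ∈ Ξ, such that for all ξ, ζ ∈ Ξ the variables
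$$Y=G^\xi-G^\zeta,\qquad J=\alpha_2(G^\xi)-\alpha_2(G^\zeta)$$
are bounded in $L^2$ and satisfy
$$\mathbb EY\to\xi-\zeta,\qquad\mathbb EJ\to\alpha_1(\xi)-\alpha_1(\zeta),\qquad\mathbb E(Y\cdot J)\to(\xi-\zeta)\cdot(\alpha_1(\xi)-\alpha_1(\zeta)).\tag{11}$$

**Proposition 8.** *For a.e. x₀ ∈ Ω, the laws αⱼ = Aⱼ(x₀,·) satisfy α₁ ≺ α₂ and α₂ ≺ α₁.*

*Proof.* By symmetry it suffices to prove α₁ ≺ α₂. Let x₀ be a Lebesgue point of Mⱼ(·,ξ) for j = 1,2 and all rational ξ. Our probability spaces are the balls $K=\overline B(x_0,r)$ with normalized measure, as r → 0.

Fix θ′ ∈ (θ,1) and put
$$\varrho(x)=\sup_{j,\xi,\eta}\frac{|M_j(x,\xi+\eta)-M_j(x,\xi)-M_j(x_0,\xi+\eta)+M_j(x_0,\xi)|}{(1+|\eta|)^{\theta'}}.$$
By (2), the quotient is bounded, equicontinuous in (ξ,η), and uniformly small outside a large compact set of (ξ,η). So ϱ is bounded and $\mathbb E\varrho\to0$.

For ξ ∈ Ξ, let φ solve the A₁-equation in K with boundary values ξ·x. By (3),
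$$\mathbb E|\nabla\phi-\xi|^2\le C\,\mathbb E|A_1(x,\xi)-A_1(x_0,\xi)|^2\to0 .$$
Let $y\in H^1_0(O)$ solve $Ly=-\operatorname{div}(1_KM_1(x,\nabla\phi))$. Then L(φ − y) = 0 in K. By Lemma 4(ii), there is a source $g_\xi$ for which $\nabla(v[g_\xi]+y)$ is as close as we wish to ∇φ in $L^2(K)$. By (3) with $z=v[g_\xi]+y$, the same is true of $\nabla u^K[g_\xi]$.

Put $G_j^\xi=\nabla u_j[g_k+g_\xi]$, with gₖ from Proposition 6. For each r, choose first the sources $g_\xi$ and then k large. By Lemma 3(ii) and Lemma 7, we can arrange that as r → 0:

- $\mathbb E|G_1^\xi-\xi|^2\to0$ for every ξ ∈ Ξ;
- for every pair $g_\xi,g_\zeta$, the three integrals in Lemma 7 are o(|K|).

The first property gives the limits (11) for (Y₁,J₁). The second transfers them to (Y₂,J₂). Since c|Y₂|² ≤ Y₂·J₂, the quantity $\mathbb E|Y_2|^2$ is bounded. Finally,
$$|J_2-\alpha_2(G_2^\xi)+\alpha_2(G_2^\zeta)|\le|\beta-\beta(x_0)||Y_2|+\varrho\,(1+|Y_2|)^{\theta'},$$
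and the right side tends to 0 in mean square by Hölder's inequality. So $G^\xi=G_2^\xi$ satisfies the definition. ∎

## 6. Rigidity, and the end of the proof of Theorem 1

**Proposition 9.** *Let αⱼ(ξ) = β₀ξ + mⱼ(ξ) be admissible laws independent of x. If α₁ ≺ α₂ and α₂ ≺ α₁, there is ξ₀ such that α₁(ξ) = α₂(ξ+ξ₀) − α₂(ξ₀) for all ξ.*

*Proof.* **Step 1: an extremal set.** Define
$$\Psi_j(\xi,\xi')=|m_j(\xi)-m_j(\xi')|-(\xi-\xi')\cdot(\alpha_j(\xi)-\alpha_j(\xi')),\qquad\mu_j=\sup\Psi_j .$$
Since Ψⱼ ≤ C|ξ−ξ′| − c|ξ−ξ′|², we have 0 ≤ μⱼ < ∞. By (11) and Jensen's inequality,
$$\Psi_1(\xi,\xi')\le\liminf\mathbb E\,\Psi_2(G^\xi,G^{\xi'})\le\mu_2 .\tag{12}$$
By symmetry, μ₁ = μ₂ =: μ. If μ = 0, then |mⱼ(ξ) − mⱼ(ξ′)| ≤ C|ξ−ξ′|². In that case m₁ = m₂ = 0 and we are done.

Suppose μ > 0. On the set {Ψⱼ ≥ μ/2}, the difference ξ − ξ′ is bounded and |mⱼ(ξ) − mⱼ(ξ′)| ≥ μ/2. By the second line of (2), this set is compact. Hence
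$$S_j=\{\xi:\Psi_j(\xi,\xi')=\mu\text{ for some }\xi'\}$$
is compact and nonempty.

Let ξ ∈ S₁, and let Ξ contain ξ and a corresponding ξ′. By (12), $\Psi_2(G^\xi,G^{\xi'})\to\mu$ in probability. Therefore $\operatorname{dist}(G^\xi,S_2)\to0$ in probability.

**Step 2: one of the random vectors concentrates.** Choose ξ, ζ ∈ S₁ with |ξ−ζ| = diam S₁. Let Ξ contain these points and corresponding points ξ′, ζ′. Let $\hat G^\xi$ and $\hat G^\zeta$ be measurably chosen nearest points of S₂ to $G^\xi$ and $G^\zeta$. Put $\hat Y=\hat G^\xi-\hat G^\zeta$.

The difference Y − Ŷ is bounded in $L^2$ and tends to 0 in probability. So $\mathbb E\hat Y\to\xi-\zeta$, and diam S₁ ≤ diam S₂. By symmetry the diameters are equal. Thus |Ŷ| ≤ |ξ−ζ|, and
$$\mathbb E|\hat Y-(\xi-\zeta)|^2\le2|\xi-\zeta|^2-2(\xi-\zeta)\cdot\mathbb E\hat Y\to0 .$$
By compactness there are $\xi^*,\zeta^*\in S_2$ with $\xi^*-\zeta^*=\xi-\zeta$.

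This pair is unique. Indeed, if $(\xi^*+\eta,\zeta^*+\eta)$ is another such pair, then |ξ−ζ±η| ≤ diam S₂ = |ξ−ζ| for both signs. The parallelogram law forces η = 0.

By compactness again, $G^\xi\to\xi^*$ in probability. The point $\xi^*$ does not depend on Ξ.

**Step 3: the laws are translates.** Fix η ∈ ℝⁿ and add ξ+η to Ξ. Let Y and J now correspond to the pair (ξ+η, ξ), and put
$$J_0=\alpha_2(G^\xi+\eta)-\alpha_2(G^\xi).$$
This variable is bounded, so by Step 2 it converges in $L^2$ to the constant $\alpha_2(\xi^*+\eta)-\alpha_2(\xi^*)$. By monotonicity and (11),
$$c\,\mathbb E|Y-\eta|^2\le\mathbb E\big[(Y-\eta)\cdot(J-J_0)\big]=\mathbb E(Y\cdot J)-\eta\cdot\mathbb EJ-\mathbb E\big[(Y-\eta)\cdot J_0\big]\to0 .$$
Hence J − J₀ → 0 in $L^2$. Taking expectations gives
$$\alpha_1(\xi+\eta)-\alpha_1(\xi)=\alpha_2(\xi^*+\eta)-\alpha_2(\xi^*).$$
Since η is arbitrary and α₁(0) = 0, the claim holds with $\xi_0=\xi^*-\xi$. ∎

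**Proof of Theorem 1(b) and (c).** Part (b) follows from Propositions 8 and 9.

For (c), fix a point x at which (b) holds, and write mⱼ = Mⱼ(x,·). Then
$$m_1(\xi)=m_2(\xi+\xi_0)-m_2(\xi_0).$$
If ξ₀ = 0 there is nothing to prove. If ξ₀ ≠ 0, we show that m₂ = 0, which also gives m₁ = 0.

*Scalar laws.* Write mⱼ(ξ) = λⱼ(ξ)ξ. For ξ linearly independent of ξ₀, comparing coefficients of ξ₀ gives λ₂(ξ+ξ₀) = λ₂(ξ₀). Such ξ are dense because n ≥ 2, so m₂ is linear. By (2), it vanishes.

*Odd laws.* The identity m₁(ξ) = −m₁(−ξ) gives m₂(ξ+ξ₀) − m₂(ξ−ξ₀) = 2m₂(ξ₀). Letting |ξ| → ∞ and using (2) shows that m₂(ξ₀) = 0. So m₂ has period 2ξ₀. Each increment m₂(·+η) − m₂ is then periodic and tends to 0 at infinity, so it vanishes. Hence m₂ = 0. ∎

## 7. Smooth laws of arbitrary power growth

Theorem 2 uses the following two results from preprints. We do not reprove them.

**(I)** [18] Let n ≥ 3, and let C₁, C₂ be smooth symmetric positive definite conductivities on $\overline\Omega$ with the same DN map. Then there is a diffeomorphism Φ of $\overline\Omega$, fixing ∂Ω, with
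$$(C_2\circ\Phi)\det D\Phi=D\Phi\,C_1\,D\Phi^T.\tag{13}$$
The result is stated there for metrics g, which correspond to conductivities through $C=\sqrt{\det g}\,g^{-1}$.

**(II)** [14, Proposition 2.1] For 1 < p < ∞ and smooth positive β, the equation $\operatorname{div}(\beta|\nabla u|^{p-2}\nabla u)=0$ has a smooth solution with no critical point in $\overline\Omega$.

We also use a standard consequence of Runge approximation (compare [23]). For smooth C, the smooth solutions of div(C∇v) = 0 separate the points of $\overline\Omega$. At an interior point y they realize every gradient. They also realize zero gradient together with any Hessian H satisfying tr(C(y)H) = 0.

**Proof of Theorem 2.** For smooth f, the solutions $u_j^f$ are smooth on $\overline\Omega$, by [22] and Schauder theory. By the implicit function theorem, they depend smoothly on f in finite-dimensional families. The derivative $v_j^{f,h}$ in the direction h solves the linear equation with data h and conductivity
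$$C_j^f=D_\xi A_j(x,\nabla u_j^f).$$
These two conductivities are symmetric and have the same DN map. So (I) gives $\Phi_f$ satisfying (13), and
$$v_1^{f,h}=v_2^{f,h}\circ\Phi_f\quad\text{for all }h.\tag{14}$$
Separation of points and compactness show that $\Phi_f(x)$ is unique and continuous in (f,x). Using n solutions as local coordinates in (14) shows that it is smooth in (f,x) for x ∈ Ω.

**The diffeomorphism does not depend on f.** This is the analogue for gradient dependence of a step in [3]. Fix f, and write
$$v_h=v_2^{f,h},\qquad X_h=(\partial_s\Phi_{f+sh}|_{s=0})\circ\Phi_f^{-1}.$$
Differentiate (14) in a direction k, and subtract the same identity with h and k exchanged. The second derivatives of $u_j^f$ in f cancel, leaving
$$X_k\cdot\nabla v_h=X_h\cdot\nabla v_k.$$
The gradients $\nabla v_k$ span ℝⁿ at each interior point. Hence $X_h=S\nabla v_h$ for a smooth symmetric matrix field S independent of h.

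Fix y ∈ Ω and choose h with $\nabla v_h(y)=0$ and $\nabla^2v_h(y)=H$. Then $X_h(y)=0$ and $DX_h(y)=SH$. The derivatives of $C_2^f(y)$ and $C_1^f(\Phi_f^{-1}(y))$ in the direction h, with the points held fixed, both vanish. So differentiating (13) gives
$$\operatorname{tr}(SH)\,C=SHC+CHS,\qquad C=C_2^f(y).$$
Put $S'=C^{-1/2}SC^{-1/2}$ and $H'=C^{1/2}HC^{1/2}$. Then S′H′ + H′S′ = tr(S′H′)I for every trace-free symmetric H′.

Let eᵢ be orthonormal eigenvectors of S′, with eigenvalues sᵢ. Taking H′ = eᵢ⊗eⱼ + eⱼ⊗eᵢ gives sᵢ + sⱼ = 0 for all i ≠ j. Since n ≥ 3, S = 0. Thus $\Phi_f=\Phi_0$ for all f.

At f = 0 both conductivities are scalar, so they agree by [15]. Then (14) and separation of points give Φ₀ = id. Integrating (14) along s ↦ sf gives $u_1^f=u_2^f=:u^f$. Applying the equal matrices $C_1^f$ and $C_2^f$ to a vector orthogonal to $\nabla u^f$, we obtain
$$\sigma_1(x,|\nabla u^f(x)|)=\sigma_2(x,|\nabla u^f(x)|).\tag{15}$$

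**Every field strength is reached.** Here we use the large-data limit of [1]. Let $u_\infty$ be the solution in (II), and let f be its trace. Put $Q(x,E)=\int_0^E\sigma_1(x,s)s\,ds$. The bound on $D_xA_1$ makes the convergence $E^{2-p}\sigma_1\to\beta$ uniform in x. Hence, uniformly in x and E,
$$|\lambda^{-p}Q(x,\lambda E)-\beta(x)E^p/p|\le o(1)(1+E^p)\quad\text{as }\lambda\to\infty .$$
It follows that $u^{\lambda f}/\lambda$ is a minimizing family for $\int\beta|\nabla u|^p$ with data f. So it converges weakly to $u_\infty$ in $W^{1,p}$.

Let B ⊂ Ω be any ball. The function $(\lambda,x)\mapsto|\nabla u^{\lambda f}(x)|$ is continuous on [0,∞)×B and vanishes at λ = 0. It is unbounded, because $\nabla u_\infty\ne0$ on B. So it takes every value E ≥ 0. By (15), σ₁(·,E) and σ₂(·,E) agree on a dense set, and by continuity they agree everywhere. ∎
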